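# A first-moment proof that the random-coding bound is tight for linear codes and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domb, Zamir and Feder proved that the average error probability of a random linear code decays with exactly Gallager's random-coding exponent, at every rate below capacity. We give a simpler proof. A random linear code is a random subcode of a larger random linear code, and a codeword that causes an error in the larger code survives with probability about the ratio of their sizes. This carries the sphere-packing bound from the critical rate down to all lower rates. No intersection of error events has to be estimated. The same argument proves their lattice theorem and also applies to Haar–Siegel lattices.

## 1. The theorem, earlier work, and what is new

Let $W$ be a discrete memoryless channel with input alphabet $\mathbb F_q$. Discard outputs that never occur. For $0\le\rho\le1$ put

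$$
s=\frac1{1+\rho},\qquad f(y)=\frac1q\sum_x W(y|x)^s,\qquad E_0(\rho)=-\ln\sum_y f(y)^{1+\rho}.
$$

The random-coding exponent for uniform inputs, at rate $R$ nats, is

$$
E_r(R)=\max_{0\le\rho\le1}\,[E_0(\rho)-\rho R].
$$

The *random linear ensemble* encodes $m\in\mathbb F_q^K$ as $mG_K+v$. The $K\times N$ matrix $G_K$ and the vector $v\in\mathbb F_q^N$ are uniform and independent. Let $P_K$ be the ensemble-average probability of a maximum-likelihood decoding error when $m$ is sent. As in [4], ties count as errors.

**Theorem 1** (Domb–Zamir–Feder [4, Theorem 2]). *The probability $P_K$ does not depend on $m$. If $K\ge1$ and $(K/N)\ln q\to R$ as $N\to\infty$, then*

$$
-\frac1N\ln P_K\longrightarrow E_r(R).
$$

In [4] the theorem is stated for rates below capacity and for channels whose exponent is maximized by the uniform input. There $E_r$ is Gallager's optimized exponent. Our proof needs neither restriction. The lattice version, [4, Theorem 3], is proved in Section 5.

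**Earlier proofs.** Gallager [7] proved tightness for independent codewords. His argument estimates the probability that two competitors both beat the transmitted word, so it uses independence of triples of codewords. Triples are independent in the binary linear ensemble, and that case was known (see [1]). They are not all independent when $q>2$.

The only proof for general $q$ that I know of is that of [4]. In addition to the classical random-coding and sphere-packing bounds, it uses:

1. the conditional law of a codeword given several others;
2. a case analysis of the intersection of two error events;
3. de Caen's lower bound for the probability of a union;
4. Gallager's comparison of the exponents of a main term and a correction term.

**What is new.** Lemma 2 below replaces all four steps. Its proof follows a single codeword. The two classical bounds are the only other ingredients, and Section 4 proves them in the form needed. Theorem 1 is thus obtained using nothing deeper than the weak law of large numbers.

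The idea is that lowering the rate by $\Delta$ can raise the ensemble's exponent by at most $\Delta$. The sphere-packing bound fixes the exponent at the critical rate $R_{\rm cr}$. At a lower rate $R$ the exponent is therefore at most $E_r(R_{\rm cr})+R_{\rm cr}-R$, which is $E_r(R)$.

**Related ideas.** Elkayam and Feder [5] observed that the exponent of the truncated union bound has slope at least $-1$. They relate that bound to the true error probability through pairwise independence of error events, which is what can fail for linear codes. Passing to a random sublattice is familiar as Khot's sparsification [8]. I have not seen it used to prove tightness of an error exponent.

## 2. The subcode lemma

For $S\subseteq\mathbb F_q^N$ define

$$
h_K(S)=\Pr[\,uG_K\in S\text{ for some }u\ne0\,].
$$

**Lemma 2.** *For $1\le K\le L$,*

$$
h_K(S)\ \ge\ \frac{q^K-1}{q^L-1}\,h_L(S)\ \ge\ \tfrac12\,q^{K-L}\,h_L(S).
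$$

*Proof.* Let $B$ be uniform among the $K\times L$ matrices of rank $K$, independent of $G_L$. For each $B$ the linear map $G\mapsto BG$ is onto, so $BG_L$ has the law of $G_K$.

Condition on a value of $G_L$ for which some $w\ne0$ has $wG_L\in S$, and fix one such $w$. The row space of $B$ contains $q^K-1$ of the $q^L-1$ nonzero vectors. By symmetry it contains $w$ with probability $(q^K-1)/(q^L-1)$. In that case $w=uB$ for some $u\ne0$, and $u(BG_L)\in S$. ∎

Neither the lemma nor the definition of $P_L$ requires $L\le N$.

## 3. Proof of Theorem 1

Extend $W$ and $f$ to blocks of length $N$ by taking products. The transmitted word $X=mG_K+v$ is uniform and independent of $G_K$. Hence $X$ and the output $Y$ have joint law $q^{-N}W(y|x)$, and the pair $(X,Y)$ is independent of $G_K$. The competing codewords are $X+uG_K$ with $u\ne0$. Therefore

$$
P_K=\mathbb E\,h_K\big(S(X,Y)\big),\qquad S(x,y)=\{d:\ W(y|x+d)\ge W(y|x)\}. \tag{1}
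$$

This does not depend on $m$. The law of $(X,Y)$ does not depend on $K$, so Lemma 2 gives

$$
P_K\ \ge\ \tfrac12\,q^{K-L}P_L\qquad(1\le K\le L). \tag{2}
$$

For $\rho\in[0,1]$ write $R_\rho=E_0'(\rho)$ and $D_\rho=E_0(\rho)-\rho R_\rho$. The two classical bounds are as follows.

- **(A) Random coding.** $P_K\le q^{\rho K}e^{-NE_0(\rho)}$.
- **(B) Sphere packing.** Fix $\varepsilon>0$. For all large $N$, if $q^L\ge e^{N(R_\rho+4\varepsilon)}$ then $P_L\ge\frac12e^{-N(D_\rho+\varepsilon)}$.

Let $\rho$ attain the maximum defining $E_r(R)$. By (A),

$$
\liminf_{N\to\infty}-\frac1N\ln P_K\ge E_r(R).
$$

The function being maximized has derivative $R_\rho-R$ at $\rho$. If this is positive then $\rho=1$, and if it is negative then $\rho=0$. In every case, writing $a^+=\max(a,0)$,

$$
E_r(R)=D_\rho+\rho(R_\rho-R)=D_\rho+(R_\rho-R)^+.
$$

Let $L$ be the least integer with $L\ge K$ and $q^L\ge e^{N(R_\rho+4\varepsilon)}$. By (2) and (B),

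$$
\limsup_{N\to\infty}-\frac1N\ln P_K\ \le\ (R_\rho+4\varepsilon-R)^++D_\rho+\varepsilon\ \le\ E_r(R)+5\varepsilon .
$$

Let $\varepsilon\to0$. ∎

## 4. The two classical bounds

The proof in [4] quotes the random-coding and sphere-packing bounds from [6]. We include short proofs for completeness. The first is Gallager's argument. The second is the usual change of measure, which goes back to [12], followed by the counting step of [14].

**Proof of (A).** For $u\ne0$ the vector $uG_K$ is uniform. The union bound gives

$$
h_K(S)\le\min\{1,q^{K-N}|S|\}\le(q^{K-N}|S|)^\rho .
$$

When $W(y|x)>0$, Markov's inequality gives $q^{-N}|S(x,y)|\le f(y)/W(y|x)^s$. Substituting into (1) and using $1-\rho s=s$,

$$
P_K\le q^{\rho K}\sum_{x,y}q^{-N}W(y|x)^{s}f(y)^\rho=q^{\rho K}e^{-NE_0(\rho)}.\qquad∎
$$

**Proof of (B).** Write $E_0=E_0(\rho)$. For single letters with $W(y|x)>0$ define

$$
j(x,y)=\ln\frac{W(y|x)^s}{f(y)},\qquad \nu(y)=e^{E_0}f(y)^{1+\rho},\qquad V(x,y)=\frac1q\,\nu(y)\,e^{j(x,y)}.
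$$

Both $\nu$ and $V$ are probability distributions. Differentiation gives

$$
\frac{d}{d\rho}\big[(1+\rho)\ln f(y)\big]=-\frac1q\sum_x e^{j(x,y)}j(x,y),
$$

and hence $R_\rho=\sum_{x,y}V(x,y)\,j(x,y)$.

Extend $\nu$ and $V$ to blocks by products, and $j$ by sums. For blocks with $W(y|x)>0$, the definitions give

$$
q^{-N}W(y|x)=V(x,y)\,e^{\rho j(x,y)-NE_0},\qquad W(y|x)=\nu(y)\,e^{(1+\rho)j(x,y)-NE_0}. \tag{3}
$$

Let $T$ be the set of such pairs with $|j(x,y)-NR_\rho|\le N\varepsilon$. By the weak law of large numbers, $V(T)\to1$. The first identity in (3) gives

$$
\Pr[(X,Y)\in T]\ \ge\ V(T)\,e^{-N(D_\rho+\varepsilon)}.
$$

The second gives $W(y|x)\le\nu(y)\,e^{N(R_\rho-D_\rho+2\varepsilon)}$ on $T$.

Now send a uniformly random one of the $q^L$ messages. For any fixed code, each $y$ is decoded correctly for at most one message. Hence

$$
\Pr[(X,Y)\in T,\ \text{no error}]\ \le\ q^{-L}\sum_y\nu(y)\,e^{N(R_\rho-D_\rho+2\varepsilon)}\ \le\ e^{-N(D_\rho+2\varepsilon)}.
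$$

Subtracting gives $P_L\ge\big(V(T)-e^{-N\varepsilon}\big)e^{-N(D_\rho+\varepsilon)}$, and the first factor tends to $1$. ∎

**Remark (ties).** All tie-breaking rules have the same error probability averaged over messages. Uniform tie-breaking errs with probability at least $1/2$ whenever we count an error. So this average lies in $[P_K/2,P_K]$ and has the same exponent.

**Remark (general outputs).** The proof works for any output space. Take the $W(\cdot|x)$ to be densities with respect to the output law under uniform input, and read sums over $y$ as integrals. For single letters, $0\le W\le q$, $1/q\le f\le1$, and $W^s\ln W$ is bounded. This justifies the differentiation and makes $j$ integrable under $V$.

## 5. Lattices

Let $Z\sim\mathcal N(0,\sigma^2I_N)$. Whichever point is sent, a lattice $\Lambda\subset\mathbb R^N$ has error probability

$$
P(\Lambda)=\Pr\big[\,|Z-\lambda|\le|Z|\text{ for some }\lambda\in\Lambda\setminus\{0\}\,\big].
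$$

Fix a normalized log density $\delta<\delta^*=-\frac12\ln(2\pi e\sigma^2)$, and put

$$
\mu=e^{2(\delta^*-\delta)}>1,\qquad t=\min\{\mu,2\},\qquad I=\tfrac12(t-1-\ln t).
$$

Poltyrev's random-coding exponent [11] is

$$
E_P=I+\tfrac12\ln(\mu/t).
$$

For $\mu\ge2$ it equals $\delta^*-\delta+\frac12\ln(e/4)$. (The arXiv version of [4] misprints this by omitting the factor $\frac12$.)

Let $r$ be the radius of a ball of volume $e^{-N\delta}$. By Stirling's formula, $r^2\sim N\sigma^2\mu$.

For a prime $q$, *Loeliger's ensemble* [9] is

$$
\Lambda_K=\beta\,\{x\in\mathbb Z^N:\ x\bmod q\in\operatorname{rowspace}(G_K)\},\qquad\beta=q^{K/N-1}e^{-\delta}.
$$

The *Haar–Siegel measure* is the unique $\mathrm{SL}_N(\mathbb R)$-invariant probability measure on lattices of a given covolume $c$. Siegel's formula [13] says that, for $N\ge2$, such a random lattice has on average $\operatorname{vol}(A)/c$ nonzero points in a Borel set $A$.

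**Theorem 3.** *We have $-\frac1N\ln\mathbb E P(\Lambda)\to E_P$ in each of the following cases.*

*(a) $\Lambda=\Lambda_K$, where $K/N\to\kappa\in(0,1)$, $\ln q=o(N)$, and $\beta q\ge2r$ for all large $N$.*

*(b) $\Lambda$ is a Haar–Siegel lattice of covolume $e^{-N\delta}$.*

Part (a) contains [4, Theorem 3], whose lower bound on $q$ stands for the stronger condition $\beta q>4r$. Our condition reads $q^{K/N}\ge2re^\delta\sim\sqrt{2N/(\pi e)}$. It holds, for example, if $K=\lceil\kappa N\rceil$ and $\ln q\ge(\ln N)/(2\kappa)$. It forces $q\to\infty$, and hence $\beta\to0$.

Part (b) covers the other order of limits. The Haar–Siegel measure is the limit of Loeliger's ensemble as $q\to\infty$ with $1\le K<N$ fixed [2], although the proof does not use this fact.

### Lower bound on the error probability

Put $\Phi=(\mu/t)^{N/2}\ge1$, so that $e^{-NE_P}=e^{-NI}/\Phi$. We compare $\Lambda$ with a lattice at least $\Phi$ times denser.

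Suppose $\Lambda'$ has covolume at most $e^{-N\delta}/\Phi$. Then its Voronoi cell has no more volume than a ball of radius $r\sqrt{t/\mu}$. A centered ball has the largest Gaussian measure among sets of its volume. This gives the classical sphere bound

$$
P(\Lambda')\ \ge\ \Pr\big[\,|Z|^2>r^2t/\mu\,\big]=e^{-NI+o(N)}. \tag{4}
$$

The equality is Cramér's theorem for squared Gaussians [3], since $r^2t/\mu\sim N\sigma^2t$ and $t>1$.

*Case (a).* Let $L$ be the least integer with $q^{L-K}\ge\Phi$, so that $q^{L-K}<q\Phi$. Define $\Lambda_L$ from $G_L$ with the same $q$ and $\beta$. Given $Z=z$, either lattice errs exactly when its row space meets

$$
S_z=\{x\bmod q:\ x\in\mathbb Z^N\setminus\{0\},\ |z-\beta x|\le|z|\}.
$$

If $0\in S_z$, both err with probability one. Otherwise they err with probabilities $h_K(S_z)$ and $h_L(S_z)$. Lemma 2 therefore gives

$$
\mathbb E P(\Lambda_K)\ \ge\ \frac{\mathbb E P(\Lambda_L)}{2q\Phi}.
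$$

Since $q\to\infty$, we have $L-K=o(N)$, and so $L<N$ for large $N$. By the union bound, $G_L$ then has rank $L$ with probability at least $1-q^{L-N}\ge\frac12$. In that event $\Lambda_L$ has covolume $e^{-N\delta}q^{K-L}$, and (4) applies. As $\ln q=o(N)$, we obtain $\mathbb E P(\Lambda_K)\ge e^{-NE_P+o(N)}$.

*Case (b).* By Bertrand's postulate, choose a prime $p\in[\Phi,2\Phi]$. Let $\Lambda'$ be a Haar–Siegel lattice of covolume $e^{-N\delta}/p$. Let $\Lambda\subset\Lambda'$ be the preimage of a uniformly random hyperplane through $0$ in $\Lambda'/p\Lambda'\cong\mathbb F_p^N$.

This construction commutes with $\mathrm{SL}_N(\mathbb R)$. By uniqueness of the invariant measure, $\Lambda$ is a Haar–Siegel lattice of covolume $e^{-N\delta}$. (This observation is standard; compare [10, §2.1].) Each vector of $\Lambda'$ survives in $\Lambda$ with probability at least $(p^{N-1}-1)/(p^N-1)\ge1/(2p)$. Following one error-causing vector, as in Lemma 2, and using (4),

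$$
\mathbb E P(\Lambda)\ \ge\ \frac{\mathbb E P(\Lambda')}{4\Phi}\ \ge\ e^{-NE_P+o(N)}.
$$

### Upper bound on the error probability

This is Poltyrev's bound. We verify it because in (a) the parameters $q$ and $N$ grow together. Put $b=\beta\sqrt N/2$ in case (a) and $b=0$ in case (b). In both cases $b=o(\sqrt N)$. We claim that

$$
\mathbb E P(\Lambda)\ \le\ 2Ne^{-r^2/(2\sigma^2)}+\mathbb E\min\Big\{1,\Big(\frac{|Z|+b}{r}\Big)^N\Big\}. \tag{5}
$$

In case (b), this follows from Siegel's formula for the ball of radius $|Z|$ about $Z$.

In case (a), a nonzero point of $\beta q\mathbb Z^N$ can cause an error only if some $|Z_i|\ge\beta q/2\ge r$. The first term of (5) bounds the probability of this event. Each point of $\beta\mathbb Z^N\setminus\beta q\mathbb Z^N$ lies in $\Lambda_K$ with probability at most $q^{K-N}=e^{N\delta}\beta^N$. The disjoint cubes of side $\beta$ centered at those points within distance $|Z|$ of $Z$ all lie in a ball of radius $|Z|+b$. So there are at most $\beta^{-N}e^{-N\delta}((|Z|+b)/r)^N$ such points, and the union bound gives (5).

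The first term of (5) is $e^{-N\mu/2+o(N)}$. This is small enough, because

$$
2E_P\le(t-1)+(\mu/t-1)\le\mu-1 .
$$

For the second term, put $\rho=t-1\in(0,1]$ and use $\min\{1,a\}\le a^\rho$. For large $N$, the $L^{\rho N}$ norm of $|Z|$ is at least its $L^2$ norm $\sigma\sqrt N$. By Minkowski's inequality, adding $b$ changes the $L^{\rho N}$ norm by a factor $1+o(1)$. So, up to a factor $e^{o(N)}$, the second term is at most

$$
\frac{\mathbb E|Z|^{\rho N}}{r^{\rho N}}
=\Big(\frac{2\sigma^2}{r^2}\Big)^{\rho N/2}\frac{\Gamma(tN/2)}{\Gamma(N/2)}
=\exp\Big(-N\Big[I+\frac\rho2\ln\frac\mu t\Big]+o(N)\Big),
$$

by Stirling's formula. Either $\rho=1$ or $\mu=t$, so the bracket equals $E_P$. This proves Theorem 3. ∎
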